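\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Tor}{Tor}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\x{\mathbf{x}}

\begin{document}

\title[stability of betti numbers]{Stability of Betti numbers under simplicial reductions: a proof by one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{C}$ be a $d$-uniform clutter and $e$ a simplicial element of $\mathcal{C}$. Bigdeli, Yazdan Pour and Zaare-Nahandi proved that removing any set of circuits containing $e$ leaves the non-linear Betti numbers of the circuit ideal unchanged. We give a short proof of this theorem. The two circuit ideals become equal when the monomial $\mathbf{x}_e$ of degree $d-1$ is added to them, and each of the two quotients is resolved by a Koszul complex whose degrees are too low to affect the non-linear strands. The same exact sequence determines the change in the linear strand, and so gives the assertions on regularity, index and projective dimension.
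\end{abstract}
\maketitle

\section*{introduction}

A square-free monomial ideal generated in degree $d$ is described by a $d$-uniform clutter, and one would like to read its Betti numbers from that clutter. The model result is due to Fr\"oberg \cite{Fr}: the graphs whose complements have an edge ideal with linear resolution are exactly the chordal ones. A chordal graph can be taken apart by deleting simplicial vertices, so it is natural to ask what such a deletion, or its analogue for $d>2$, does to the resolution.

Extending results of \cite{MNYZ, MYZ}, Bigdeli, Yazdan Pour and Zaare-Nahandi showed in \cite[Theorem 2.1]{BYZ} that the non-linear strands are not affected when circuits containing a simplicial element $e$ are removed. They first remove all such circuits. This replaces the circuit ideal $I$ by a sum $I+L$, which they study by proving that $L$ and $I\cap L$ have linear resolutions. The general case is then reduced to this one, and a second exact sequence handles the projective dimension. Bigdeli and Faridi \cite[Theorem 4.4]{BF} generalized the theorem to free faces of simplicial complexes. Their method is topological, and rests on Hochster's formula and the invariance of homology under collapses. Bigdeli and Yazdan Pour \cite[Theorem 2.4]{BY} determined all multigraded Betti numbers of the new ideal, with two proofs. One uses Mayer--Vietoris sequences of simplicial complexes. The shorter one, suggested by H\`a, shows that removing a single circuit gives a splitting in the sense of Eliahou and Kervaire, and then applies the splitting formula of \cite{EK, Fa}. Lu \cite{Lu} obtained versions for monomial ideals which need not be square-free.

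The aim of this paper is to prove the whole of \cite[Theorem 2.1]{BYZ} by looking at degrees in the long exact sequence of
\[
0\longrightarrow I\longrightarrow I+(\x_e)\longrightarrow \bigl(S/(I:\x_e)\bigr)(-d+1)\longrightarrow 0 .
\]
The only resolution we need to know is the Koszul complex on a set of variables. The proof uses no simplicial homology, no splitting theorem, no intersection of ideals and no induction on the removed circuits, and no map between Tor modules has to be examined.

The separate ingredients are known. The sequence above is the standard one behind linear quotients \cite{HT} and, for $d=2$, behind many bounds on the regularity of edge ideals (see e.g.\ \cite{DHS}). Comparing the two circuit ideals with a common third ideal is a device of \cite{BYZ}, and the comparison of $I$ with $I+(\x_e)$ is the main tool of \cite[Section 4]{BF}. That $I:\x_e$ is generated by variables is in \cite[Lemma 4.1]{Lu}; see \cite[Theorem 3.1]{Do} for the analogous statement about circuits. What we contribute is the argument: this last fact, which takes two lines to check, makes the comparison with $I+(\x_e)$ a matter of degrees alone.

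Section~\ref{Section Preliminaries} fixes the notation and states the two textbook facts that are used. Section~\ref{Section Stability} contains the theorem and its proof. In Section~\ref{Section Chordal} we recall how it applies to chordal clutters.

\section{preliminaries} \label{Section Preliminaries}

\subsection*{Algebraic background}

Let $K$ be any field and let $S=K[x_1,\ldots,x_n]$ be graded by $\deg x_v=1$. For a finitely generated graded $S$-module $M$ we write
\[
T_i(M)=\Tor_i^S(M,K), \qquad \beta_{i,k}(M)=\dim_K T_i(M)_k .
\]
Apart from the long exact sequence of Tor, we use the following facts.
\begin{itemize}
\item[(F1)] If $M$ is generated in degree $d$, then $T_i(M)_k=0$ for $k<i+d$ (see \cite[Proposition 1.9]{Ei}).
\item[(F2)] If $P$ is an ideal generated by $c\geq 0$ distinct variables, then the Koszul complex is a minimal free resolution of $S/P$. Thus $T_i(S/P)$ is concentrated in degree $i$ and has dimension $\binom{c}{i}$ (see \cite[Appendix A.3]{HH}).
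\end{itemize}

Let $I\neq 0$ be an ideal generated in degree $d$. The numbers $\beta_{i,i+d}(I)$ form its \textit{linear strand}, and the numbers $\beta_{i,i+j}(I)$ with $j>d$ form its \textit{non-linear strands}. Its \textit{regularity}, \textit{index} and \textit{projective dimension} are
\begin{align*}
\reg(I)&=\max\{j \colon \ \beta_{i,i+j}(I)\neq 0 \text{ for some } i\},\\
\Index(I)&=\inf\{i \colon \ \beta_{i,i+j}(I)\neq 0 \text{ for some } j>d\},\\
\projdim(I)&=\max\{i \colon \ \beta_{i,i+j}(I)\neq 0 \text{ for some } j\},
\end{align*}
where $\inf\varnothing=\infty$. The ideal has a \textit{$d$-linear resolution} when $\reg(I)=d$.

\subsection*{Clutters and circuit ideals}

Let $d\geq 1$. A \textit{$d$-uniform clutter} $\C$ on $[n]=\{1,\ldots,n\}$ is a set of $d$-subsets of $[n]$, its \textit{circuits}. The clutter of all $d$-subsets is denoted by $\C_{n,d}$, and $\bar{\C}=\C_{n,d}\setminus\C$. With $\x_F=\prod_{v\in F}x_v$, the \textit{circuit ideal} of $\C$ is
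\[
I(\bar{\C})=(\x_F \colon \ F\in\bar{\C}).
\]

\begin{defn}
A \textit{clique} of $\C$ is a subset of $[n]$ which contains no member of $\bar{\C}$. A $(d-1)$-subset $e$ of $[n]$ is a \textit{simplicial element} of $\C$ if its \textit{closed neighborhood}
\[
N_\C[e]=e\cup\{v\in[n] \colon \ e\cup\{v\}\in\C\}
\]
is a clique.
\end{defn}

\section{stability of the non-linear strands} \label{Section Stability}

This section is devoted to the following result.

\begin{thm}[{\cite[Theorem 2.1]{BYZ}}] \label{main}
Let $e$ be a simplicial element of a $d$-uniform clutter $\C$ on $[n]$, let $A$ be any set of circuits of $\C$ containing $e$, and put $\D=\C\setminus A$. Then the ideals $I=I(\bar{\C})$ and $J=I(\bar{\D})$ satisfy
\begin{equation} \label{nonlinear}
\beta_{i,i+j}(I)=\beta_{i,i+j}(J) \qquad \text{for all $i$ and all $j>d$.}
\end{equation}
Moreover, provided $I\neq 0$, so that its invariants are defined,
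\begin{itemize}
\item[\rm (a)] $\reg(I)=\reg(J)$;
\item[\rm (b)] $\Index(I)=\Index(J)$;
\item[\rm (c)] $\projdim(I)\leq\projdim(J)$.
\end{itemize}
\end{thm}

We shall apply one lemma to both $I$ and $J$.

\begin{lem} \label{key}
Let $P$ be an ideal generated by $c\geq 0$ distinct variables and $u\notin P$ a monomial of degree $d-1$. Let $L$ be an ideal generated in degree $d$, possibly zero, with $uP\subseteq L\subseteq P$, and put $H=L+(u)$. Then, for all $i\geq 0$,
\begin{itemize}
\item[\rm (i)] $\beta_{i,i+j}(L)=\beta_{i,i+j}(H)$ for all $j>d$;
\item[\rm (ii)] $\beta_{i,i+d}(L)=\beta_{i,i+d}(H)-\beta_{i+1,i+d}(H)+\binom{c}{i+1}$.
\end{itemize}
\end{lem}

\begin{proof}
As $P$ is prime and $u\notin P$, we have $P\subseteq (L:u)\subseteq (P:u)=P$. So the module $H/L$, which is generated by the class of $u$, is isomorphic to $(S/P)(-d+1)$. By (F2), $T_k(H/L)$ is concentrated in degree $k+d-1$ and has dimension $\binom{c}{k}$.

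Let $j\geq d$. Then $T_i(H/L)_{i+j}=0$, so $0\to L\to H\to H/L\to 0$ gives the exact sequence
\[
T_{i+1}(L)_{i+j}\to T_{i+1}(H)_{i+j}\to T_{i+1}(H/L)_{i+j}\to T_i(L)_{i+j}\to T_i(H)_{i+j}\to 0 .
\]
If $j>d$, the third term is zero, which proves (i). If $j=d$, the first term is zero by (F1) and the third has dimension $\binom{c}{i+1}$. The alternating sum of dimensions then gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u=\x_e$, $p=n-|N_\C[e]|$ and
\[
P=(x_v \colon \ v\notin N_\C[e]), \qquad Q=(x_v \colon \ e\cup\{v\}\in A).
\]
These ideals are generated by disjoint sets of $p$ and $|A|$ variables, none of which divides $u$, and $J=I+uQ$.

If $v\notin N_\C[e]$, then $e\cup\{v\}\in\bar{\C}$, so $ux_v\in I$. If $F\in\bar{\C}$, then $F$ is not contained in the clique $N_\C[e]$, so $\x_F\in P$. Therefore
\[
uP\subseteq I\subseteq P, \qquad \text{and hence} \qquad u(P+Q)\subseteq J\subseteq P+Q .
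\]
Thus Lemma~\ref{key} applies to $I$ and to $J$, with the same ideal $H=I+(u)=J+(u)$. Part (i) gives \eqref{nonlinear}, and part (ii) gives
\begin{equation} \label{linear}
\beta_{i,i+d}(J)-\beta_{i,i+d}(I)=\binom{p+|A|}{i+1}-\binom{p}{i+1}\geq 0 .
\end{equation}

The regularity of a non-zero ideal generated in degree $d$ is at least $d$, so, like the index, it is determined by the non-linear strands. Hence (a) and (b) follow from \eqref{nonlinear}. By \eqref{nonlinear}, \eqref{linear} and (F1), no Betti number of $I$ exceeds the corresponding one of $J$, and (c) follows.
\end{proof}

Formula \eqref{linear} says more than (c). It recovers, in the standard grading, the description of the linear strand obtained in \cite{BY}.

\begin{ex}
Let $\C$ be the graph on $[5]$ with edges $12, 23, 34, 14, 15, 25$. The element $e=\{5\}$ is simplicial, and for $A=\{15,25\}$ we get
\[
I=(x_1x_3,\,x_2x_4)+x_5(x_3,x_4), \qquad J=(x_1x_3,\,x_2x_4)+x_5(x_1,x_2,x_3,x_4).
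\]
Here $H=(x_5,\,x_1x_3,\,x_2x_4)$ is a complete intersection, with $\beta_{0,1}=1$, $\beta_{0,2}=\beta_{1,3}=2$ and $\beta_{1,4}=\beta_{2,5}=1$. By Lemma~\ref{key}, the non-linear strands of both $I$ and $J$ consist of $\beta_{1,4}=\beta_{2,5}=1$, while their linear strands are $(4,3)$ and $(6,8,4,1)$ respectively.
\end{ex}

\begin{rem}
It matters that the added monomial has degree $d-1$. If one adds a monomial $w$ of degree $d$ such that $I:w$ is generated by variables, then the Koszul complex lies one strand higher, and the same reasoning only reaches $j>d+1$ (see \cite[Theorem 1.1 and Example 1.2]{BY}). The strand $j=d+1$ can really change: $(x_1x_2,\,x_3x_4)$ has $\beta_{1,4}=1$, but it acquires a linear resolution when $w=x_2x_3$ is added. So a proof which adds the generators of $J$ one at a time needs a further argument for this strand, such as the splitting in \cite{BY}. Passing to $H$ makes that step unnecessary.
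\end{rem}

\section{chordal clutters} \label{Section Chordal}

We close with the application for which Theorem~\ref{main} is used in \cite{BYZ}.

\begin{defn}[{\cite[Definition 3.1]{BYZ}}]
The \textit{chordal} $d$-uniform clutters on $[n]$ are defined recursively. The empty clutter is chordal. A non-empty clutter $\C$ is chordal if some circuit contains a simplicial element $e$ for which $\C\setminus e=\{F\in\C \colon \ e\nsubseteq F\}$ is chordal.
\end{defn}

\begin{cor}[{\cite[Remark 3.10]{MNYZ}, \cite[Theorem 3.3]{BYZ}}]
Over every field, the circuit ideal of a chordal $d$-uniform clutter $\C\neq\C_{n,d}$ has a $d$-linear resolution.
\end{cor}

\begin{proof}
Applying Theorem~\ref{main}(a) at each deletion, we find $\reg(I(\bar{\C}))=\reg(I(\bar{\varnothing}))$. The ideal $I(\bar{\varnothing})$ is generated by all square-free monomials of degree $d$, and is known to have a $d$-linear resolution over every field \cite[Example 2.12]{MNYZ}.
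\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Bigdeli and S.~Faridi, \textit{Chordality, $d$-collapsibility, and componentwise linear ideals}, J. Combin. Theory Ser. A \textbf{172}, 105204, (2020). \texttt{arXiv:1806.07211}

\bibitem{BY}
M.~Bigdeli and A.~A.~Yazdan Pour, \textit{Multigraded minimal free resolutions of simplicial subclutters}, J. Combin. Theory Ser. A \textbf{178}, 105339, (2021). \texttt{arXiv:2010.01012}

\bibitem{BYZ}
M.~Bigdeli, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{Stability of Betti numbers under reduction processes: towards chordality of clutters}, J. Combin. Theory Ser. A \textbf{145}, pp. 129--149, (2017). \texttt{arXiv:1508.03799}

\bibitem{DHS}
H.~Dao, C.~Huneke and J.~Schweig, \textit{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. \textbf{38}, pp. 37--55, (2013).

\bibitem{Do}
A.~Dochtermann, \textit{Exposed circuits, linear quotients, and chordal clutters}, J. Combin. Theory Ser. A \textbf{177}, 105327, (2021). \texttt{arXiv:1812.08128}

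\bibitem{Ei}
D.~Eisenbud, \textit{The Geometry of Syzygies}, GTM \textbf{229}, Springer, New York, (2005).

\bibitem{EK}
S.~Eliahou and M.~Kervaire, \textit{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129}, pp. 1--25, (1990).

\bibitem{Fa}
G.~Fatabbi, \textit{On the resolution of ideals of fat points}, J. Algebra \textbf{242}, pp. 92--108, (2001).

\bibitem{Fr}
R.~Fr\"oberg, \textit{On Stanley--Reisner rings}, in: Topics in Algebra, Banach Center Publications \textbf{26}, Part 2, pp. 57--70, (1990).

\bibitem{HH}
J.~Herzog and T.~Hibi, \textit{Monomial Ideals}, GTM \textbf{260}, Springer, London, (2011).

\bibitem{HT}
J.~Herzog and Y.~Takayama, \textit{Resolutions by mapping cones}, Homology Homotopy Appl. \textbf{4}, pp. 277--294, (2002).

\bibitem{Lu}
D.~Lu, \textit{Linear resolutions and quasi-linearity of monomial ideals}, (2022). \texttt{arXiv:2202.10147}

\bibitem{MNYZ}
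M.~Morales, A.~Nasrollah Nejad, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{Monomial ideals with $3$-linear resolutions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23}, pp. 877--891, (2014).

\bibitem{MYZ}
M.~Morales, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{The regularity of edge ideals of graphs}, J. Pure Appl. Algebra \textbf{216}, pp. 2714--2719, (2012).

\end{thebibliography}
\end{document}
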